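# A rotation and a dilation: a short proof of the $d/\sqrt n$ bound for the Laplace approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich bounded the total variation error of the Laplace approximation to a log-concave density $e^{-nf}$ on $\mathbb R^d$ by $\delta d/\sqrt{2n}+3e^{-dr^2/9}$, and deduced Bernstein–von Mises theorems in the regime $n\gg d^2$. We prove this bound in about a page, under the same hypotheses and with smaller constants. The proof uses two linear changes of variables and the inequalities of Jensen and Markov. The same two lemmas give direct proofs of the Bernstein–von Mises theorems for generalized linear models and multinomial data.

## 1. Introduction

Write $\mathrm{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For a positive definite matrix $H$, put $|u|_H=|H^{1/2}u|$ and $\|A\|_H=\|H^{-1/2}AH^{-1/2}\|$, where $\|\cdot\|$ is the operator norm.

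**Setting.** Let $\Theta\subseteq\mathbb R^d$ be convex. Let $f\in C^2(\Theta)$ be convex, with minimizer $\hat\theta$ and $H=\nabla^2f(\hat\theta)\succ0$. Let $n,r>0$ be such that
$$\mathcal U=\{\theta:|\theta-\hat\theta|_H\le r\sqrt{d/n}\}\subseteq\Theta .$$
Define
$$\delta=\sup_{\theta\in\mathcal U\setminus\{\hat\theta\}}\frac{\|\nabla^2f(\theta)-H\|_H}{|\theta-\hat\theta|_H},\qquad\text{and assume}\qquad r\delta\sqrt{d/n}\le\tfrac12 .$$
The Laplace approximation to the probability measure $\mu_f\propto e^{-nf}\mathbf 1_\Theta$ is $\gamma_f=N(\hat\theta,(nH)^{-1})$.

The main theorem of Katsevich [1, Theorem 2.2] states that, if $r\ge6$, then $e^{-nf}$ is integrable and
$$\mathrm{TV}(\mu_f,\gamma_f)\le\frac{\delta d}{\sqrt{2n}}+3e^{-dr^2/9}.\tag{1}$$
We prove the following.

**Theorem 1.** *In the setting above, for any $r>0$, the function $e^{-nf}$ is integrable and*
$$\mathrm{TV}(\mu_f,\gamma_f)\le0.58\,\frac{\delta d}{\sqrt n}+2^de^{-3dr^2/16}.$$

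If $r\ge6$, then $\log2\le r^2/48$, so the last term is at most $e^{-dr^2/6}$. Also $0.58<1/\sqrt2$. Thus Theorem 1 implies (1), term by term.

### Previous proofs

Bounds of order $\sqrt{d^3/n}$ were proved by Dehaene [2], Helin and Kretschmann [3] and Spokoiny [4]. The order $d/\sqrt n$ is due to Kasprzak, Giordano and Broderick [5], who used a local log-Sobolev inequality, and to Katsevich [6], who used a fourth-order expansion and showed that this order is sharp.

The simplest proof of (1) that we know of is the one in [1], which streamlines [5]. It has four parts.

1. Condition both measures on $\mathcal U$ and bound the cost of doing so.
2. Compare the conditioned measures using Pinsker's inequality and the Bakry–Émery log-Sobolev inequality on the convex domain $\mathcal U$.
3. Bound the tail of $\mu_f$ using an estimate for radial exponential integrals imported from [6], together with a lower bound on the normalizing constant.
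4. Bound the tail of $\gamma_f$ by Gaussian concentration.

This takes eight auxiliary statements (2.10, 2.11, A.1–A.5 and E.3 in [1]), in addition to the three named results.

Katsevich and Spokoiny [7] start from the same conditioning step and obtain bounds in terms of an effective dimension. The recent work of Peiretti and Kasprzak [8] on skewed approximations also rests on local log-Sobolev inequalities.

Two other approaches give related results, but not (1). Fischer, Gaunt, Reinert and Swan [9] use Stein's method for posteriors in exponential families. Their bound integrates the score over the whole parameter space and assumes that boundary terms vanish, whereas in (1) the derivatives of $f$ are controlled only on $\mathcal U$. Brunel [10] gives a convex-analytic Bernstein–von Mises theorem in fixed dimension, without a rate.

### What is new

We replace the four parts above by two lemmas, each proved from scratch by one change of variables.

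The first uses the rotation argument of Maurey and Pisier [11]. Its case $R=\infty$ is their Gaussian $L^1$ Poincaré inequality, applied to a density ratio, and is close to the bound in [9]. Our observation is that this argument localizes at no cost, because the rotation preserves balls in $\mathbb R^{2d}$. No conditioning, cutoff function or boundary term is needed.

The second compares a density with a dilate of itself, a standard device for log-concave measures. In the truncated form used here, one inequality supplies the second moment and both tails, and the normalizing constant cancels.

We aim at simplicity rather than the best constant. The leading constant in [7] is smaller than ours for $d\ge2$, and we do not treat effective dimension.

Section 2 is the entire proof of Theorem 1. Section 3 uses the same lemmas to recover the two Bernstein–von Mises theorems of [1].

## 2. Proof of Theorem 1

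Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$ and $\varphi$ its density. Throughout, $Y\sim\gamma$ is independent of all other random vectors. We write $B_R=\{x\in\mathbb R^d:|x|<R\}$, $a\wedge b=\min(a,b)$, and $\mathbb E[\,\cdot\,;A]$ for an expectation restricted to the event $A$.

**Lemma 2 (rotation).** *Let $X\sim\mu$ have a density $q$ on $\mathbb R^d$ that is positive and $C^1$ on $B_R$. Then*
$$\mathrm{TV}(\mu,\gamma)\le\sqrt{\pi/8}\;\mathbb E\big[\,|\nabla\log q(X)+X|\,;\,|X|<R\,\big]+\mathbb P\big(|X|^2+|Y|^2\ge R^2\big).$$

*Proof.* Let $p(x,y)=q(x)\varphi(y)$ and $D=\{(x,y):|x|^2+|y|^2<R^2\}$. The rotations
$$T_t(x,y)=(x\cos t+y\sin t,\;y\cos t-x\sin t)$$
preserve $D$ and Lebesgue measure. The $x$-marginal of $p$ is $q$. The $x$-marginal of $p\circ T_{\pi/2}(x,y)=q(y)\varphi(x)$ is $\varphi$. Hence
$$\mathrm{TV}(\mu,\gamma)\le\frac12\int|p\circ T_{\pi/2}-p|\le\frac12\int_D|p\circ T_{\pi/2}-p|+\int_{D^c}p .$$
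The last integral is the probability in the statement. On $D$, the chain rule gives $\frac{d}{dt}(p\circ T_t)=h\circ T_t$, where
$$h=y\cdot\nabla_xp-x\cdot\nabla_yp=y\cdot\big(\nabla\log q(x)+x\big)\,p .$$
Therefore
$$\frac12\int_D|p\circ T_{\pi/2}-p|\le\frac12\int_0^{\pi/2}\!\!\int_D|h\circ T_t|\,dx\,dy\,dt=\frac\pi4\int_D|h|.$$
Enlarge $D$ to $B_R\times\mathbb R^d$ and integrate in $y$, using $\mathbb E|Y\cdot v|=\sqrt{2/\pi}\,|v|$. ∎

**Lemma 3 (dilation).** *Let $\Omega\supseteq B_R$ be open and convex. Let $V\in C^1(\Omega)$ be convex, with $x\cdot\nabla V(x)\ge\frac34|x|^2$ on $B_R$. Then $e^{-V}$ is integrable on $\Omega$, and a random vector $X$ with density proportional to $e^{-V}\mathbf 1_\Omega$ satisfies*
$$\mathbb E\exp\big(\tfrac3{16}(|X|\wedge R)^2\big)\le2^{d/2}.\tag{2}$$
*Consequently,*
$$\mathbb E(|X|\wedge R)^2\le1.85\,d,\qquad\mathbb P\big(|X|^2+|Y|^2\ge R^2\big)\le2^de^{-3R^2/16}.\tag{3}$$

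*Proof.* By convexity, the radial derivative of $V$ is nondecreasing along rays from $0$. It is therefore at least $\frac34(|x|\wedge R)$ at every nonzero $x\in\Omega$. So $V$ grows at least linearly, and $Z=\int_\Omega e^{-V}<\infty$. Moreover,
$$V(x)-V(x/\sqrt2)=\int_{1/\sqrt2}^1x\cdot\nabla V(tx)\,dt\ge\int_{1/\sqrt2}^1\tfrac34\,t\,(|x|\wedge R)^2\,dt=\tfrac3{16}(|x|\wedge R)^2 .$$
Since $\Omega/\sqrt2\subseteq\Omega$, the left side of (2) is at most
$$\frac1Z\int_\Omega e^{-V(x/\sqrt2)}\,dx=\frac{2^{d/2}}Z\int_{\Omega/\sqrt2}e^{-V}\le2^{d/2}.$$

Jensen's inequality gives the first bound in (3), because $\frac83\log2<1.85$. For the second, note that (2) also holds for $Y$, by taking $V(x)=|x|^2/2$. On the event in question, $(|X|\wedge R)^2+(|Y|\wedge R)^2\ge R^2$. Multiply the two copies of (2) and apply Markov's inequality. ∎

**Proof of Theorem 1.** Put
$$V(x)=nf\big(\hat\theta+(nH)^{-1/2}x\big),\qquad R=r\sqrt d,\qquad\varepsilon=\delta/\sqrt n .$$
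This affine change of coordinates preserves total variation and sends $\gamma_f$ to $\gamma$. Let $\Omega$ be the interior of the domain of $V$. The boundary of a convex set is Lebesgue-null and may be ignored.

The hypotheses give $\nabla V(0)=0$, $\|\nabla^2V(x)-I\|\le\varepsilon|x|$ on $B_R$, and $\varepsilon R\le\frac12$. Integrating along the segment from $0$ to $x$,
$$|\nabla V(x)-x|\le\tfrac\varepsilon2|x|^2\le\tfrac14|x|\qquad(x\in B_R).\tag{4}$$
In particular $x\cdot\nabla V(x)\ge\frac34|x|^2$ on $B_R$, so Lemma 3 applies and $e^{-nf}$ is integrable. Now use Lemma 2 with $\nabla\log q=-\nabla V$, and insert (4) and (3):
$$\mathrm{TV}(\mu_f,\gamma_f)\le\sqrt{\pi/8}\cdot\frac\varepsilon2\cdot1.85\,d+2^de^{-3R^2/16}\le0.58\,\varepsilon d+2^de^{-3R^2/16}.\qquad∎$$

The proof shows why the error has order $\varepsilon d$, although the Taylor remainder of $V$ can have size $\varepsilon d^{3/2}$ at a typical point. Under $p$, the velocity $y$ is a Gaussian vector independent of $x$. Pairing it with $\nabla V(x)-x$ therefore costs a constant factor, rather than the factor $|y|\approx\sqrt d$.

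## 3. The other results of [1]

### 3.1 Linear growth in place of convexity

Remark 2.3 of [1] notes that (1) remains true if convexity of $f$ is replaced by a growth condition. In our coordinates, normalized so that $V(0)=0$, the condition is $V(x)\ge R|x|/4$ for $|x|>R$. One more dilation covers this variant.

Let $\mu\propto e^{-V}$. The Hessian bound makes $V$ convex on the closed ball of radius $R$, so Theorem 1 applies to $\mu$ conditioned on that ball. The conditioned measure is at distance $\mu(B_R^c)$ from $\mu$.

This mass can only increase if we redefine $V(x)=R|x|/4$ on all of $\mathbb R^d\setminus B_R$. After this change, (4) gives $V(x)\le\frac7{12}R|x|$ everywhere. Hence $V(x)\ge V(x/7)+R^2/6$ for $|x|\ge R$. Integrating,
$$\mu(B_R^c)\le7^de^{-R^2/6}\le e^{-dr^2/9}\qquad(r\ge6),$$
and (1) follows.

### 3.2 A deterministic Bernstein–von Mises bound

In [1], the Bernstein–von Mises theorem is assembled from three comparisons: removing the prior, applying (1), and changing the Gaussian covariance. Lemma 2 does all three at once.

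Let $\Theta$ be open and convex, and let $\ell\in C^2(\Theta)$ be convex. In the applications, $-n\ell$ is the log-likelihood. Fix $\theta^*\in\Theta$, a matrix $F\succ0$ and $s\ge12$, and assume
$$\mathcal U^*=\{\theta:|\theta-\theta^*|_F\le2s\sqrt{d/n}\}\subseteq\Theta .$$
Let $w$ be a bounded, possibly improper, prior density that is positive and $C^1$ on $\mathcal U^*$. Put
$$M=\frac1d\log\frac{\sup w}{w(\theta^*)},\qquad b=\frac1{\sqrt n}\sup_{\mathcal U^*}|F^{-1/2}\nabla\log w| .$$
In the notation of [1], $M=M_0^*$ and $b=\delta^*_{01}(2s)/\sqrt n$. As in [1], assume $b\le\sqrt d/6$. Finally, define
$$S=s\sqrt d,\qquad L(u)=n\ell\big(\theta^*+(nF)^{-1/2}u\big),\qquad\xi=-\nabla L(0).$$

**Proposition 4.** *Suppose that $|\xi|\le S$ and that $\|\nabla^2\ell-F\|_F\le\eta\le\frac14$ on $\mathcal U^*$. Then $\ell$ has a unique minimizer $\hat\theta$. The posterior $\Pi\propto we^{-n\ell}$ and the Gaussian $\gamma^*=N(\hat\theta,(nF)^{-1})$ satisfy*
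$$\mathrm{TV}(\Pi,\gamma^*)\le3\eta\sqrt d+b+e^{d(M-s^2/20)}.$$

*Proof.* For $|u|\le2S$ we have $\|\nabla^2L(u)-I\|\le\eta$, and hence $u\cdot\nabla L(u)\ge\frac34|u|^2-S|u|$. This is positive when $|u|>4S/3$. So a minimizer $\hat u$ of $L$ over $\{|u|\le2S\}$ has $|\hat u|\le4S/3$. It is an interior point with positive definite Hessian, so by convexity it is the unique global minimizer.

Put $V(x)=L(\hat u+x)$ and $R=2S/3\ge8\sqrt d$. In the coordinate $x$, the measure $\gamma^*$ becomes $\gamma$, and $|\nabla V(x)-x|\le\eta|x|$ on $B_R$. Thus Lemma 3 applies to $X$ with density proportional to $e^{-V}$.

Let $W$ be the prior in this coordinate, scaled so that $W(0)=1$. Then
$$|\nabla\log W|\le b\ \text{ on }B_R,\qquad\sup W\le e^{dM+b|\hat u|}\le e^{d(M+2s/9)}.$$
By (3) and Markov's inequality, $\mathbb P(|X|<2\sqrt d)\ge\frac12$. Hence $\mathbb EW(X)\ge\frac12e^{-d/3}\ge3^{-d}$. A posterior draw $X'$ therefore satisfies
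$$\mathbb Eg(X')\le3^d\,\mathbb E[g(X)W(X)]\qquad\text{for all measurable }g\ge0.\tag{5}$$

We now bound the two terms of Lemma 2 for $X'$. By (5) and (3),
$$\mathbb P\big(|X'|^2+|Y|^2\ge R^2\big)\le6^de^{d(M+2s/9-s^2/12)}\le e^{d(M-s^2/20)},$$
because $\log6+2s/9\le s^2/30$ for $s\ge12$.

On $B_R$ we have $\log W(x)\le b|x|\le|x|^2/48+d/3$. Since $\frac16+\frac1{48}=\frac3{16}$, (5) and (2) give
$$\mathbb E\exp\big(\tfrac16|X'|^2\mathbf 1_{\{|X'|<R\}}\big)\le1+3^de^{d/3}2^{d/2}\le1+6^d\le e^{2d}.$$
By Jensen's inequality, $\mathbb E[|X'|^2;|X'|<R]\le12d$. The density $q$ of $X'$ satisfies $|\nabla\log q(x)+x|\le\eta|x|+b$ on $B_R$. So the first term of Lemma 2 is at most
$$\sqrt{\pi/8}\,\big(\eta\sqrt{12d}+b\big)\le3\eta\sqrt d+b.\qquad∎$$

When the data are random, we control $\xi$ by the standard net argument, as in [1]:
$$\text{if }\ \mathbb Ee^{u\cdot\xi}\le e^{5S^2/8}\ \text{ whenever }|u|=S,\quad\text{then}\quad\mathbb P(|\xi|>S)\le e^{-ds^2/5}.\tag{6}$$
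To see this, take a maximal $\frac12$-separated subset of the unit sphere. By comparing volumes, it has at most $5^d$ points. If $|\xi|>S$, one of these points $v$ satisfies $v\cdot\xi\ge\frac78S$. Markov's inequality with $u=Sv$ and a union bound give $\mathbb P(|\xi|>S)\le5^de^{-S^2/4}\le e^{-S^2/5}$.

In both applications below, $s$ and the prior satisfy the assumptions of this subsection.

### 3.3 Generalized linear models

Let $A_1,\dots,A_n$ be $d\times k$ matrices whose columns together span $\mathbb R^d$. Consider a full, minimal, regular exponential family with densities $e^{\omega\cdot y-\psi(\omega)}$. Let $y_1,\dots,y_n$ be independent, with $y_i$ drawn at parameter $\omega=A_i^{\mathsf T}\theta^*$. Then
$$n\ell(\theta)=\sum_{i=1}^n\big[\psi(A_i^{\mathsf T}\theta)-y_i\cdot A_i^{\mathsf T}\theta\big]$$
on the open convex set $\Theta$ where this is finite. The Hessian of $\ell$ is nonrandom, and $F=\nabla^2\ell(\theta^*)\succ0$ is the Fisher information.

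Assume $\mathcal U^*\subseteq\Theta$, and let $\delta^*$ satisfy $\|\nabla^2\ell(\theta)-F\|_F\le\delta^*|\theta-\theta^*|_F$ on $\mathcal U^*$. The third-derivative bound $\delta_3^*(2s)$ of [1] is one such constant.

**Corollary 5.** *If $2s\delta^*\sqrt{d/n}\le\frac14$, then with probability at least $1-e^{-ds^2/5}$ the maximum likelihood estimator exists and is unique, and*
$$\mathrm{TV}(\Pi,\gamma^*)\le6s\delta^*\frac d{\sqrt n}+b+e^{d(M-s^2/20)}.$$

*Proof.* Take $\eta=2s\delta^*\sqrt{d/n}$. For $|u|=S$, Taylor's theorem gives $L(0)-L(u)\ge u\cdot\xi-\frac58S^2$. The likelihood ratio $e^{L(0)-L(u)}$ has mean one, so $\mathbb Ee^{u\cdot\xi}\le e^{5S^2/8}$. Apply (6) and Proposition 4. ∎

This implies [1, Proposition 4.7], which has an unspecified absolute constant, the exponent $s^2/144$ in place of $s^2/20$, and probability $1-e^{-ds^2/10}$.

### 3.4 Multinomial data

Let $J_1,\dots,J_n$ be independent draws from a strictly positive probability vector $(\theta_0^*,\dots,\theta_d^*)$ with smallest entry $\theta^*_{\min}$. Let $\bar N_j$ be the empirical frequencies. The parameter $(\theta_1,\dots,\theta_d)$ ranges over the open simplex $\Theta$, with $\theta_0=1-\sum_{j\ge1}\theta_j$. Here $\ell(\theta)=-\sum_{j=0}^d\bar N_j\log\theta_j$, and $F=\mathbb E\nabla^2\ell(\theta^*)$.

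**Corollary 6.** *If $a:=s\sqrt{d/(n\theta^*_{\min})}\le\frac1{24}$, then with probability at least $1-e^{-ds^2/5}$ the maximum likelihood estimator exists and is unique, and*
$$\mathrm{TV}(\Pi,\gamma^*)\le\frac{18\,sd}{\sqrt{n\theta^*_{\min}}}+b+e^{d(M-s^2/20)}.$$

*Proof.* For $h\in\mathbb R^d$ put $h_0=-\sum_{j\ge1}h_j$. With sums over $0\le j\le d$, differentiation gives
$$h^{\mathsf T}\nabla^2\ell(\theta)h=\sum_j\frac{\bar N_jh_j^2}{\theta_j^2},\qquad|h|_F^2=\sum_j\frac{h_j^2}{\theta_j^*},\qquad-h\cdot\nabla\ell(\theta^*)=\sum_j\frac{\bar N_jh_j}{\theta_j^*}=h^{\mathsf T}F(\bar N-\theta^*).$$
Thus $|\xi|=\sqrt n\,|\bar N-\theta^*|_F$ and $|h_j|/\theta_j^*\le|h|_F/\sqrt{\theta^*_{\min}}$. In particular, $|\theta_j/\theta_j^*-1|\le2a$ on $\mathcal U^*$, so $\mathcal U^*\subseteq\Theta$.

For $|u|=S$, put $h=(nF)^{-1/2}u$. Then $u\cdot\xi=\sum_{i=1}^nh_{J_i}/\theta^*_{J_i}$. The summands are independent and centered, have variance $S^2/n$, and are at most $a$ in absolute value. Since $e^z\le1+z+\frac58z^2$ for $|z|\le\frac12$, the hypothesis of (6) holds.

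On the event $|\xi|\le S$ we have $|\bar N_j/\theta_j^*-1|\le a$. Hence, for $\theta\in\mathcal U^*$,
$$1-6a\le\frac{1-a}{(1+2a)^2}\le\frac{\bar N_j\theta_j^*}{\theta_j^2}\le\frac{1+a}{(1-2a)^2}\le1+6a .$$
So Proposition 4 applies with $\eta=6a\le\frac14$. ∎

This is [1, Corollary 5.7] with explicit constants. The proof there uses a deviation bound derived from Talagrand's inequality for empirical processes, which is not needed here.

## References

[1] A. Katsevich, *Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound*, arXiv:2308.06899.

[2] G. P. Dehaene, *A deterministic and computable Bernstein–von Mises theorem*, arXiv:1904.02505.

[3] T. Helin and R. Kretschmann, *Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems*, arXiv:2012.06603.

[4] V. Spokoiny, *Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation*, arXiv:2204.11038.

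[5] M. J. Kasprzak, R. Giordano and T. Broderick, *How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences*, J. Mach. Learn. Res. 26(87) (2025), 1–81.

[6] A. Katsevich, *The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment*, arXiv:2306.07262.

[7] A. Katsevich and V. Spokoiny, *A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems*, arXiv:2509.07952.

[8] A. Peiretti and M. J. Kasprzak, *High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement*, arXiv:2612.12017.

[9] A. Fischer, R. E. Gaunt, G. Reinert and Y. Swan, *Normal approximation for the posterior in exponential families*, arXiv:2209.08806.

[10] V.-E. Brunel, *Bernstein–von Mises theorem for log-concave posteriors*, arXiv:2602.10256.

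[11] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167–241.
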